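\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Cyclic devices working with non-Boltzmannian fluids: the second principle selects polytropes and L\'evy-stable profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fanelli, De Ninno and Turchi reported that a cyclic device working with a Lynden-Bell fluid violates the second principle of thermodynamics. They suggested that the principle could be rescued, and the Carnot bound relaxed, by letting heat follow the kinetic temperature. We prove that the situation is reversed. The conventional heat law allows no violation, while the kinetic one turns the Hamiltonian Mean Field fluid into a single-reservoir engine with efficiency arbitrarily close to one. We then solve the general problem, in any dimension, for Vlasov fluids with a continuous, Laplace-transformable energy profile and heat fluxes that average an arbitrary function of the momentum. Whenever heat can flow both ways, Kelvin's statement holds if and only if the flux measures a single moment of the speed, of order $m\le2$, and the profile is a polytrope ($m=2$) or the distribution function of a totally skewed stable law of index $1-m/2$. In all these cases the Carnot bound holds as well.
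\end{abstract}

\maketitle

The second principle of thermodynamics forbids, in Kelvin's form, any cycle that delivers work while exchanging heat with a single reservoir. In Clausius' form it forbids any cycle whose only effect is to move heat from a cold body to a hot one. Carnot's bound $\eta\le1-T_C/T_H$ on the efficiency of an engine is its best known consequence.

Systems with long-range interactions make a demanding test of these statements. They remain in non-Maxwellian quasi-stationary states for times that diverge with the number of particles \cite{Campa}. Such states are often described by Lynden-Bell's entropy \cite{LB}, and then carry two different temperatures: the thermodynamic one, $T$, and the kinetic one, $T_k$. The difference can produce a negative kinetic specific heat in the canonical ensemble \cite{Staniscia}.

Fanelli, De Ninno and Turchi \cite{FDT} studied an engine based on such a fluid. They reported a cycle that produces work while carrying heat from the cold reservoir to the hot one. As a remedy they proposed a \emph{kinetic Fourier law}, in which heat flows towards lower $T_k$. They left open whether the resulting engine could respect the second principle and still beat Carnot. Later, de Buyl \emph{et al.} \cite{deBuyl} raised the broader question of how the temperature of a quasi-stationary state should be measured.

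The closest positive results concern Boltzmann's heat theorem. Campisi and Bagci \cite{CB} showed that $1/T_k$ is an integrating factor of the heat for power-law (Tsallis, or polytropic) ensembles. Campisi \cite{Campisi} extended this to other shapes, by letting the amplitude of the distribution vary from state to state. That freedom is absent in Lynden-Bell's theory, where the amplitude is the conserved phase-space density. Both works give sufficient conditions, and both concern only the kinetic thermometer.

Here we obtain a necessary and sufficient condition, with the fluid and the thermometer both unknown. We first show that the cycle of Ref.~\cite{FDT} cannot exist under the conventional heat law. We then prove that a machine with the reported behavior does exist under the proposed remedy (Theorem 1). Finally we determine which fluids and thermal contacts respect Kelvin's statement (Theorem 2), and find that none of them beats Carnot. Throughout, a ``violation'' means that a model of heat exchange is inconsistent. No real perpetual motion is claimed.

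{\bf The working fluid and its states.}

Let $\theta$ range over a $d$-dimensional torus $\Omega$, and let $p\in\mathbb R^d$. The distribution $f(\theta,p)$ has unit mass and spatial density $\rho$. It obeys the Vlasov equation in the potential $V=U+W*\rho$, where $U$ is applied from outside and $W$ is a bounded, even pair potential. The energy is
\begin{equation}
e=\int\Big(\frac{p^2}{2}+U\Big)f\,d\theta\,dp+\frac12\int\rho\,(W*\rho)\,d\theta .
\end{equation}
The Hamiltonian Mean Field (HMF) model in a field $h$ has $d=1$, $W=1-\cos\theta$ and $U=-h\cos\theta$.

A fluid is specified by its \emph{profile} $F$. Its states are the stationary solutions
\begin{equation}
f=F\Big(\frac{\mu-\varepsilon}{T}\Big),\qquad \varepsilon=\frac{p^2}{2}+V(\theta),
\label{state}
\end{equation}
with $T>0$, $V$ bounded and measurable, and $\mu$ fixed by the mass. Any such $V$ is obtained by applying $U=V-W*\rho$. We assume that $F\ge0$ is continuous, nondecreasing and not identically zero, and that
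\begin{equation}
\hat F(\lambda)=\int_{-\infty}^{\infty}F(y)e^{-\lambda y}dy<\infty
\label{class}
\end{equation}
for $\lambda$ in some open interval $\Lambda\subset(0,\infty)$. Monotonicity then gives $F(y)\le\lambda\hat F(\lambda)e^{\lambda y}$, which justifies the limits taken under integrals below. The class contains the polytropes $F=y_+^{\kappa}$ with $\kappa>0$. It also contains every bounded, continuous, nondecreasing profile with an exponentially small tail, such as Lynden-Bell's $F=f_0/(1+e^{-y})$.

Put $G(y)=\int_{-\infty}^yF$ and $C(u)=\sup_y[uy-G(y)]$. The entropy is the Casimir functional $s=-\int C(f)\,d\theta\,dp$, as in Ref.~\cite{Chavanis}. For the Lynden-Bell profile it is the entropy of Ref.~\cite{FDT}, up to a constant factor.

We have $C(u)\ge uy-G(y)$, with equality only at $u=F(y)$. Hence (\ref{state}) is the unique unit-mass minimizer of $\int\varepsilon f-Ts$ at given $V$. The minimum $\phi(T,V)$ is concave, and
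\begin{equation}
d\phi=-s\,dT+\int\rho\,dV\,d\theta .
\label{dphi}
\end{equation}
With $Y(\theta)=(\mu-V)/T$, the mass and the entropy read
\begin{equation}
1=T^{d/2}\!\int n(Y)\,d\theta,\qquad s=T^{d/2}\!\int\sigma(Y)\,d\theta .
\label{ns}
\end{equation}
Here $n(y)$ and $\sigma(y)$ are the integrals over $p$ of $F(x)$ and $G(x)-xF(x)$, taken at $x=y-p^2/2$. Conversely, every bounded $Y$ that satisfies the first equation defines a state.

\emph{Lemma 1. At fixed $V$, the entropy is a continuous, strictly increasing function of $T$. Its range does not depend on $V$.}

\emph{Proof.} Continuity follows by dominated convergence. States at $T_1\ne T_2$ are distinct, since otherwise $\mu_1-T_1y=\mu_2-T_2y$ would hold for a continuum of values of $y$. Using each minimizer as a trial state for the other gives $(T_2-T_1)(s_2-s_1)>0$.

On the set $\{n>0\}=(y_-,\infty)$, the function $n$ increases strictly from $0$ to $\infty$. The ratio $r=\sigma/n$ is the entropy of the homogeneous state at $T=(|\Omega|n)^{-2/d}$, so it decreases strictly. By (\ref{ns}), $s$ is the average of $r(Y)$ with weight $T^{d/2}n(Y)$.

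As $T\to\infty$, both $\int n(Y)$ and the oscillation of $Y$ tend to zero. Hence $\sup Y\to y_-$ and $s\to\sup r$. As $T\to0$, the region $Y\le R$ contributes $O(T^{d/2})$ to both expressions in (\ref{ns}), for every fixed $R$. Hence $s\to\inf r$. $\square$

We may therefore label states by $(s,V)$. By strict monotonicity, $T$ and $f$ depend continuously on these labels, also when $V$ converges only boundedly and almost everywhere.

{\bf Building the cycles.}

The work done on the fluid is $\int\rho\,dU$. Since $e=\phi+Ts-\frac12\int\rho\,(W*\rho)$, Eq.~(\ref{dphi}) gives for the heat
\begin{equation}
\delta Q=de-\int\rho\,dU\,d\theta=T\,ds .
\label{gibbs}
\end{equation}
A cycle is a closed, piecewise $C^1$ path $(s(t),V(t))$. It delivers the work $L=\oint T\,ds$.

Under the conventional heat law, $\delta Q$ has the sign of $T_R-T$, where $T_R$ is the temperature of the reservoir. Then $\delta Q/T_R\le ds$, and Clausius' inequality
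\begin{equation}
\oint\frac{\delta Q}{T_R}\le0
\label{clausius}
\end{equation}
holds for every fluid, whatever the sign of its kinetic specific heat. The values reported in Ref.~\cite{FDT} give instead
\[
\frac{Q_H}{T_H}+\frac{Q_C}{T_C}=-\frac{0.0363}{0.33}+\frac{0.0416}{0.26}=0.05 ,
\]
so they cannot be the heats of a cycle of these states. Indeed, the heat is written there as $de-h\,dM$, with $M=\int\rho\cos\theta$. That formula is correct when $e$ excludes the energy of the field, but the energy defined there includes it. In our convention, (\ref{gibbs}) reads $\delta Q=de+M\,dh$.

The proposed change of the heat law remains a question in its own right. We describe a \emph{contact} with a reservoir by a flux $q[f]$. A cycle is admissible if $T\dot s=g(t)\,q[f]$, where the coupling $g\ge0$ can be switched on and off. As in Ref.~\cite{FDT}, the fluid is assumed to remain within the family (\ref{state}). A state is \emph{absorbing} if $q>0$ and \emph{emitting} if $q<0$.

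A reservoir that acts on the particles one at a time, in the same way everywhere, gives a \emph{linear contact},
\begin{equation}
q[f]=\int j(p)f\,d\theta\,dp .
\label{linear}
\end{equation}
Here $j(p)$ is the mean power received by a particle of momentum $p$. We assume only that $j$ is locally integrable and polynomially bounded at infinity. Since the states are isotropic, we replace $j$ by its angular average. The kinetic Fourier law $q\propto T_R-T_k$, with $T_k=\langle p^2\rangle/d$, is the case $j\propto T_R-p^2/d$.

The following version of Carnot's classical argument supplies all the cycles that we need.

\emph{Lemma 2. Let $q$ be continuous on states. Let $A$ be an absorbing state and $B$ an emitting state with the same entropy, in contact with the same reservoir or with two different ones. For small $\delta>0$ there is an admissible cycle that absorbs $Q_{\rm in}=\delta\,[T_A+o(1)]$ and releases $Q_{\rm out}=\delta\,[T_B+o(1)]$. If $T_A>T_B$, it delivers positive work.}

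\emph{Proof.} Raise the entropy from $s$ to $s+\delta$ at $V=V_A$. Move adiabatically along the segment from $V_A$ to $V_B$. Lower the entropy to $s$ at $V=V_B$, and return adiabatically. All these states exist by Lemma 1. For small $\delta$ the flux keeps its sign on each of the two thermal strokes, and (\ref{gibbs}) gives the heats. $\square$

{\bf The separatrix and the failure of the kinetic Fourier law.}

Consider the Lynden-Bell HMF fluid with $h$ as the only control. Then $V=-b\cos\theta$ up to a constant, with $b=M+h$. Define
\begin{equation}
T_0=\frac1{48\pi^2f_0^2},\qquad T_*=\frac1{288f_0^2}=\frac{\pi^2}{6}\,T_0 .
\end{equation}

\emph{Theorem 1. Assume the kinetic Fourier law.}

\emph{(a) Let $f_0<1/(8\pi)$. For every $T_R\in(T_0,T_*)$ there are single-reservoir cycles with $L>0$ and $L/Q_{\rm in}$ arbitrarily close to one. If $T_0<T_C<T_H<T_*$, there are cycles that absorb heat at $T_C$, release heat at $T_H$, and deliver positive work.}

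\emph{(b) For every $f_0>0$ there are $T_C<T_H$ and a cycle with efficiency above $1-T_C/T_H$.}

\emph{Every state on these cycles is the unique global minimizer of $e-Ts$ at its own $T$ and $h$.}

Coupled to a reversed ordinary Carnot engine, the cycle in (b) also violates Kelvin's statement. This covers the value $f_0=0.12$ used in Ref.~\cite{FDT}.

\emph{Proof.} Let $\mathcal A(E)$ be the area of $\{\varepsilon\le E\}$ and let $\omega=\mathcal A'$. For trapped orbits, $|E|<b$,
\begin{equation}
\omega(E)=\frac{4K(k)}{\sqrt b},\qquad k^2=\frac{E+b}{2b},
\label{period}
\end{equation}
where $K$ is the complete elliptic integral. The function $\omega$ is locally integrable and bounded at infinity. It diverges as $E$ approaches the separatrix value $b$ from either side.

As $T\to0$, the state tends to the water bag of height $f_0$ filling $\{\varepsilon<\mu_b\}$, where $\mathcal A(\mu_b)=1/f_0$. Two of these water bags matter. At $b=0$ it is the strip $|p|<1/(4\pi f_0)$, which has $T_k=T_0$. At $b_*=1/(16f_0)^2$ it fills the separatrix $|p|<2\sqrt{b_*}\cos(\theta/2)$, of area $16\sqrt{b_*}$. There
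\[
T_k=\frac{16}{3}f_0\,b_*^{3/2}\int_{-\pi}^{\pi}\cos^3\frac\theta2\,d\theta=\frac89\,b_*=T_* .
\]

The entropy satisfies
\[
\frac sT=f_0\int\omega(\mu-Tx)\,H(x)\,dx ,
\]
where $H(x)=\ln(1+e^x)-x/(1+e^{-x})$ is positive, decays exponentially, and has integral $\pi^2/3$. For $b\ne b_*$, the function $\omega$ is continuous near $\mu_b$, and energies at a fixed distance from $\mu_b$ contribute an exponentially small amount. For $b=b_*$ we use Fatou's lemma. This gives
\begin{equation}
\lim_{s\to0}\frac sT=
\begin{cases}
\frac{\pi^2}{3}f_0\,\omega(\mu_b), & b\ne b_*,\\
+\infty, & b=b_* .
\end{cases}
\label{sommerfeld}
\end{equation}

For (a), take $A$ at $b=0$ and $B$ at $b=b_*$, with the same small entropy. Their kinetic temperatures are close to $T_0$ and $T_*$. Thus $A$ absorbs heat from, and $B$ emits heat to, any given reservoir with temperature in $(T_0,T_*)$. By (\ref{sommerfeld}), $T_B/T_A\to0$ as $s\to0$. Lemma 2 gives both assertions.

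For (b), consider water bags with $b>b_*$. Taking the enclosed area $a$ as integration variable,
\[
T_k=f_0\int_{-b}^{\mu_b}\mathcal A\,dE=f_0\int_0^{1/f_0}\frac{a\,da}{\omega}.
\]
By (\ref{period}), $\omega$ increases strictly with $a$. Hence $Z(b)=T_k\,\omega(\mu_b)>1/(2f_0)$. As $b\to\infty$, $k\to0$ throughout the water bag, so $Z\to1/(2f_0)$ and $T_k\to\infty$.

Fix $b_C>\max(b_*,1+64\pi^2f_0^2)$. Choose $b_H>b_C$ so large that $Z(b_H)<Z(b_C)$ and $T_k(b_H)>T_k(b_C)$. Take $A$ at $b_H$ and $B$ at $b_C$, with $T_H$ slightly above $T_k(b_H)$ and $T_C$ slightly below $T_k(b_C)$. As $\delta\to0$ and then $s\to0$, Lemma 2 and (\ref{sommerfeld}) give
\[
\eta\to1-\frac{Z(b_H)}{Z(b_C)}\,\frac{T_k(b_C)}{T_k(b_H)}>1-\frac{T_k(b_C)}{T_k(b_H)} ,
\]
which proves (b).

It remains to prove stability. For the magnetization vector $\mathbf M$ and the field $\mathbf h=(h,0)$,
\[
-\tfrac12|\mathbf M|^2-\mathbf h\cdot\mathbf M=\min_{\mathbf b}\big[\tfrac12|\mathbf b-\mathbf h|^2-\mathbf b\cdot\mathbf M\big].
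\]
For $h\ge0$, minimizing $e-Ts$ therefore reduces to minimizing $\frac12(b-h)^2+\phi(T,-b\cos\theta)$ over $b\ge0$. The derivative of this function is $b-h-M(b)$, so its critical points lie in $[h,h+1)$. It suffices to show that $\chi=\partial M/\partial b<1$ there.

Differentiating at fixed mass and temperature gives
\begin{align*}
\chi&=\min_c\int(-\partial_\varepsilon f)(\cos\theta-c)^2\,d\theta\,dp\\
&\le f_0\int D(E)\,P_T(E-\mu)\,dE .
\end{align*}
Here we chose $c=-1$, $P_T$ is the logistic probability density of scale $T$, and $D(E)=\int\delta(E-\varepsilon)(1+\cos\theta)^2\,d\theta\,dp$.

For $|E|<b$, the substitution $\sin(\theta/2)=k\sin u$ yields
\[
D=\frac8{\sqrt b}\int_{-\pi/2}^{\pi/2}\cos^3\frac\theta2\,du\le\frac{8\pi}{\sqrt b}.
\]
For $E>b$, the inequality $p^2\ge(E+b)(1+\cos\theta)$ yields $D\le\frac{32}{3}\sqrt{2/(E+b)}$. In both cases
\begin{equation}
D\le8\pi\min\Big(\frac1{\sqrt b},\ \sqrt{\frac2{E+b}}\Big).
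\label{D}
\end{equation}
The first bound gives $\chi<1$ whenever $b>64\pi^2f_0^2$. This settles (b), where $h>b_C-1$.

For (a), note that $\mathcal A(E)\le4\pi\sqrt{2(E+b)}$. The mass constraint $f_0\int\mathcal A(E)P_T(E-\mu)\,dE=1$ then implies $\mu+b\ge(32\pi^2f_0^2)^{-1}-o(1)$ as $T\to0$, uniformly in $b$. The second bound in (\ref{D}) gives $\chi\le64\pi^2f_0^2+o(1)<1$ for all $b\ge0$. In particular $h=b-M\ge0$. Finally, $T\to0$ uniformly on $[0,b_*]$ as $s\to0$, by Dini's theorem, so the estimate covers the whole cycle. $\square$

The mechanism is the divergence of the period at the separatrix. Going adiabatically from $b=0$ to $b=b_*$ raises $T_k$ but makes $T$ collapse. The proof of (a) uses nothing else about the heat law. It applies to any flux, linear or not, that is continuous in the norm $\int(1+p^2)|f|$, heats the homogeneous water bag, and cools the separatrix one. The work per cycle tends to zero as the efficiency tends to one.

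{\bf Stable laws and the validity of the second principle.}

We return to arbitrary $F$, $d$ and $V$, and ask whether some other linear contact could do better. Call a contact \emph{two-way} if some absorbing state and some emitting state have the same entropy. Otherwise no cycle exchanges any heat with the reservoir, because a nonconstant periodic $s(t)$ crosses some level in both directions. Define
\[
\ell_m(u)=\frac{1-u^m}{m}\quad(m\ne0),\qquad\ell_0(u)=-\ln u .
\]

\emph{Theorem 2. Let a fluid with profile $F$ have a two-way linear contact with a single reservoir. Then every admissible cycle has $L\le0$ if and only if there is $\alpha\in[0,2]$, with $m=2-2\alpha>-d$, such that both of the following hold.}

\emph{(i) Almost everywhere, $j(p)=a\,\ell_m(|p|/p_0)$, with constants $a,p_0>0$.}

\emph{(ii) If $\alpha=0$, $F$ is a positive multiple of $(y-y_0)_+^\kappa$ for some $\kappa>0$ and $y_0\in\mathbb R$. If $\alpha>0$, $F$ is a positive multiple of the distribution function of a stable law of index $\alpha$, totally skewed to the right.}

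We use one fact on stable laws \cite[Prop.~1.2.12]{ST}. Up to a term linear in $\lambda$, the laws in (ii) have $\ln\langle e^{-\lambda X}\rangle$ equal to $-c\lambda^\alpha$ for $\alpha<1$, to $c\lambda\ln\lambda$ for $\alpha=1$, and to $c\lambda^\alpha$ for $1<\alpha\le2$. Any $c>0$ occurs. Now $\lambda\hat F=\int e^{-\lambda y}dF(y)$, and this transform determines $F$. Hence, for $\alpha\in[0,2]$, condition (ii) is equivalent to
\begin{equation}
\psi'(\lambda)=\kappa\lambda^{\alpha-2},\qquad\psi=\frac{d}{d\lambda}\ln(\lambda\hat F),
\label{tweedie}
\end{equation}
on $\Lambda$, for some $\kappa>0$. Solutions of (\ref{tweedie}) are known in statistics as Tweedie families \cite{Tweedie,Jorgensen}. What is new here is that Kelvin's statement imposes this equation.

\emph{Proof.} The flux can be written as
\begin{gather*}
q=T^{d/2}\!\int\xi_T(Y)\,d\theta,\\
\xi_T(y)=\int j(\sqrt T p)\,F(y-p^2/2)\,dp .
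\end{gather*}
The function $\xi_T(y)$ is continuous in $(T,y)$, as one sees after rescaling $p$. The functions $n$, $\sigma$ and $\xi_T$ all vanish as $y\to-\infty$. Their Laplace transforms in $y$, for $\lambda\in\Lambda$, are
\begin{equation}
\hat n=\Big(\frac{2\pi}{\lambda}\Big)^{d/2}\hat F,\qquad
\hat\sigma=\psi\,\hat n,\qquad
\hat\xi_T=J\Big(\frac\lambda T\Big)\hat n .
\label{transforms}
\end{equation}
Here $J(z)=(z/2\pi)^{d/2}\int j\,e^{-zp^2/2}dp$ is the flux into a Maxwellian at temperature $1/z$. It is holomorphic for ${\rm Re}\,z>0$.

In Steps 1--4 we assume that every admissible cycle has $L\le0$.

\emph{Step 1: each adiabat has a neutral temperature.} Call a state \emph{regular} if $Y$ takes finitely many values $y_i$, on sets of volumes $w_i>0$, and the vectors $v(y_i)$ span $\mathbb R^3$, where $v=(1,n,\sigma)$. For such a state (\ref{ns}) becomes
\begin{equation}
\sum_iw_i\,v(y_i)=\big(|\Omega|,\ T^{-d/2},\ sT^{-d/2}\big).
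\label{weights}
\end{equation}
By adjusting the $w_i$, we can change $T$ slightly in either direction at fixed $s$, and $q$ varies continuously.

The functions $1,n,\sigma$ are linearly independent, since $n$ and $\sigma$ vanish at $-\infty$ and $\sigma/n$ is not constant. Any state can therefore be approximated by regular states of the same entropy. To do so, approximate $V$ by a step function, insert three suitable levels on tiny sets, and readjust $T$ by Lemma 1. Since the contact is two-way, there is an open interval $I$ such that each $s\in I$ is the entropy of a regular absorbing state $A$ and of a regular emitting state $B$.

Fix $s\in I$. Let $\tau=\tau(s)$ be the supremum of $T$ over all absorbing states of entropy $s$. By Lemma 2, all emitting states of entropy $s$ have $T\ge\tau$. In particular $T_A\le\tau\le T_B$. Equation (\ref{weights}) is linear in the volumes, so a convex combination of the volumes of $A$ and $B$ gives a regular state with entropy $s$ and temperature $\tau$.

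Every regular state with these values of $s$ and $T$ has $q=0$. If $q>0$, a small increase of $T$ would give an absorbing state above $\tau$. If $q<0$, a small decrease would give an emitting state below $\tau$.

\emph{Step 2: a pointwise identity.} Take one such state, with $v(y_1),v(y_2),v(y_3)$ independent. For any real $y$, write $v(y)=\sum_{i=1}^3a_i(y)v(y_i)$. The coefficients $a_i(y)$ are linear in $v(y)$. Give a small volume $\delta$ to the level $y$, and replace $w_i$ by $w_i-\delta a_i(y)$ for $i=1,2,3$. This preserves (\ref{weights}) and regularity, so it preserves $q=0$. Therefore
\[
\xi_\tau(y)=\sum_ia_i(y)\,\xi_\tau(y_i)=c_0+c_1n(y)+c\,\sigma(y),
\]
with constants independent of $y$. Letting $y\to-\infty$ gives $c_0=0$. Then $q=0$ gives $c_1=-cs$. By (\ref{transforms}),
\begin{equation}
J\big(\lambda/\tau(s)\big)=c(s)\,[\psi(\lambda)-s],\qquad\lambda\in\Lambda,\ s\in I .
\label{functional}
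\end{equation}

\emph{Step 3: only power laws solve (\ref{functional}).} The derivative $\psi'(\lambda)$ is the variance of the normalized measure $e^{-\lambda y}dF$. It is positive because $F$ is continuous. Also $c(s)\ne0$, since otherwise $J$, and hence $j$, would vanish. The map $\tau$ is injective: if $\tau(s)=\tau(s')$, then (\ref{functional}) gives $c(s)=c(s')$, and then $s=s'$.

Differentiating (\ref{functional}) twice in $\lambda$, we find that the meromorphic function $R(z)=zJ''(z)/J'(z)$ satisfies
\[
R\big(\lambda/\tau(s)\big)=\lambda\psi''(\lambda)/\psi'(\lambda).
\]
The right side does not depend on $s$. By analytic continuation, $t\mapsto R(e^t)$ has all the real periods $\ln[\tau(s)/\tau(s')]$, and there are uncountably many of them. The periods of a nonconstant meromorphic function are discrete, so $R$ is a real constant. Call it $\alpha-2$. This proves (\ref{tweedie}), and shows that $J'$ is a nonzero multiple of $z^{\alpha-2}$.

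\emph{Step 4: identification of $j$ and $F$.} Local integrability of $j$ gives $J(z)=o(z^{d/2})$ as $z\to\infty$. Hence $\alpha-1<d/2$, that is, $m>-d$. The Maxwellian average of $|p|^m$ is a positive multiple of $z^{\alpha-1}$, and that of $\ln|p|$ is $-\frac12\ln z$ plus a constant. By uniqueness of the Laplace transform, $j$ is a nonconstant affine function of $|p|^m$, or of $\ln|p|$ if $m=0$. It changes sign, because the contact is two-way. Thus $j=a\,\ell_m(|p|/p_0)$ with $p_0>0$ and $a\ne0$.

If $\alpha\notin\{0,1\}$, integrating (\ref{tweedie}) gives
\[
\int e^{-\lambda y}dF=N\exp\Big[-\lambda y_0+\frac{\kappa\lambda^\alpha}{\alpha(\alpha-1)}\Big],\qquad N>0 .
\]
Suppose $\alpha<0$. Expanding in powers of $\lambda^\alpha$ shows that this is the transform of a measure with an atom of mass $N$ at $y_0$. This contradicts the continuity of $F$.

Suppose $\alpha>2$. The Laplace transform of a positive measure is singular at a finite abscissa of convergence \cite{Widder}, so the formula holds down to $\lambda=0$. As $\lambda\to0$, the normalized measures $e^{-\lambda y}dF$ converge to $dF/N$, while their variances $\kappa\lambda^{\alpha-2}$ tend to zero. Then $dF$ is a point mass, again a contradiction. Hence $\alpha\in[0,2]$ and (ii) holds.

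\emph{Step 5: the sign of $a$, and sufficiency.} Assume (ii), and let $j=a\,\ell_m(|p|/p_0)$ with $a\ne0$. By (\ref{tweedie}), the Maxwellian average of $\ell_m(|p|)$ at temperature $1/\lambda$ is an affine function of $\psi(\lambda)$. By (\ref{transforms}), $\int\ell_m(|p|)F(y-p^2/2)\,dp$ is then a fixed linear combination of $n(y)$ and $\sigma(y)$. By (\ref{ns}), $\langle\ell_m(|p|/\sqrt T)\rangle$ is the same affine function of $s$ in every state.

Let $u_m=\langle|p|^m\rangle^{1/m}$ be the mean speed of order $m$, with $u_0=\exp\langle\ln|p|\rangle$. Let $c_m$ be its value for a Maxwellian at unit temperature. We have shown that
\begin{equation}
\Theta:=(u_m/c_m)^2=\gamma(s)\,T ,
\label{theta}
\end{equation}
where $\gamma$ is positive, continuous and independent of $V$.

Put $T_R=(p_0/c_m)^2$. The flux is $q=a\,\ell_m(u_m/p_0)$, which has the sign of $a(T_R-\Theta)$. If $a<0$, absorbing states have larger $T$ than emitting states of the same entropy, and Lemma 2 gives $L>0$. So $a>0$ is necessary. If $a>0$, then
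\begin{equation}
\frac{\delta Q}{T_R}\le\frac{\delta Q}{\Theta}=\frac{ds}{\gamma(s)} .
\label{exact}
\end{equation}
The right side is an exact differential, so $L=\oint\delta Q\le0$. $\square$

The number $T_R$ in Step 5 is the temperature of the Maxwellian gas that exchanges no heat with the reservoir. It is thus the temperature of the reservoir in the ordinary sense. This answers the question left open in Ref.~\cite{FDT}.

\emph{Corollary. Suppose that a fluid has two-way linear contacts with several reservoirs, and obeys Kelvin's statement with each one separately. Then every cycle using these reservoirs satisfies Clausius' inequality, and hence the Carnot bound. A Lynden-Bell fluid violates Kelvin's statement with every two-way linear contact, for every $f_0$ and $d$.}

\emph{Proof.} The profile determines $\alpha$, so all the contacts measure the same $\Theta$. Integrating (\ref{exact}) gives (\ref{clausius}). For two reservoirs, this yields $L=Q_H+Q_C\le Q_H(1-T_C/T_H)$. The Lynden-Bell profile has $\lambda\hat F=f_0\pi\lambda/\sin\pi\lambda$, which diverges at $\lambda=1$. No profile in (ii) does so. $\square$

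The kinetic Fourier law has $m=2$, so within our class it is consistent only with polytropes. For that case, (\ref{theta}) is the mean-field form of the result of Ref.~\cite{CB}. The cases $\alpha>0$ give bounded distributions that appear not to have been considered in this context. For example, a contact that measures the mean speed, $j\propto p_0-|p|$, is consistent with exactly one family of fluids:
\begin{equation}
f=f_0\,{\rm erfc}\sqrt{\frac{T}{\mu-\varepsilon}}\quad(\varepsilon<\mu),
\end{equation}
with $f=0$ for $\varepsilon\ge\mu$, up to the choice of the unit of $T$.

{\bf Discussion.}

A difference between the kinetic and the thermodynamic temperature does not threaten the second principle under the conventional heat law. A conflict arises when a fluid is required to keep its profile while exchanging heat through a contact that does not match it. Theorem 2 lists all the matching pairs in our class, and none leaves room for an efficiency above Carnot's. It also bears on the question of Ref.~\cite{deBuyl}: no momentum average of the form (\ref{linear}) is a consistent thermometer for a Lynden-Bell fluid.

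For such a fluid, one of two assumptions must be dropped. The contact may be nonlinear in $f$. This happens in the generalized Kramers equations of Ref.~\cite{Chavanis}, whose flux on the states (\ref{state}) has the sign of $T_R-T$. Alternatively, the profile may fail to persist. A Langevin bath has exactly the kinetic flux, but it drives the fluid towards a Maxwellian.

The scope of the results is as follows. All cycles are quasi-static, as in Ref.~\cite{FDT}. Condition (\ref{class}) excludes the Maxwellian itself, for which $\Theta=T$ for every $m$, and profiles with power-law tails. We have not classified those tails, nor contacts that depend on position. Theorem 2 lets the operator choose the potential freely. Its proof uses step potentials, but the strict inequalities in Lemma 2 survive smoothing, so the violating cycles can be taken smooth in $\theta$. Its states are stationary points of the free energy. They are global minimizers for a vanishing or positive-definite interaction, and need not be for an attractive one. Theorem 1 shows that, for the attractive HMF model, the failure already occurs with a single magnetic field and globally stable states.

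\end{document}
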